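\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\epf}{\hfill$\Box$\medskip}
\newcommand{\End}{{\rm End}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\Zt}{{\mathbb Z}_2}

\title{A short computation of the Brauer group\\
of modified supergroup algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Carnovale's description of the Brauer group
$BM$ of a modified supergroup algebra, and hence of every
finite-dimensional triangular Hopf algebra over an algebraically closed
field of characteristic zero. All cases follow from one exact sequence,
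valid over any field of characteristic different from $2$. The main tool
is a Skolem-Noether lemma with signs, which we deduce from the definition
of an Azumaya algebra by comparing coefficients.
\end{abstract}

\section*{Introduction}

Let $G$ be a finite group, let $u\in G$ be central with $u^2=1$, and let
$V$ be a finite-dimensional representation of $G$ over a field $k$ on
which $u$ acts as $-1$. These data determine a triangular Hopf algebra
$(k[G]\ltimes\wedge V,R_u)$, called a modified supergroup algebra. Over
an algebraically closed field of characteristic zero there are no other
finite-dimensional triangular Hopf algebras, up to Drinfeld twist
(\cite{AEG}, \cite{EG03}).

The Brauer group $BM(k,H,R)$ of a quasitriangular Hopf algebra is built
from the Azumaya algebras in its category of modules (\cite{CVZ},
\cite{VZ}). For modified supergroup algebras it was determined by Long
when $u=1$ (\cite{long}), by Wall when $G=\Zt$ and $V=0$ (\cite{wall}),
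and by Van Oystaeyen and Zhang and by Carnovale and Cuadra when $G=\Zt$
and $V\neq0$ (\cite{VZ2}, \cite{CC}). The general answer is due to
Carnovale (\cite{Car}). Put $U=\langle u\rangle$, and say that $u$
{\em splits} if $u\neq1$ and $U$ is a direct summand of $G$.

\medskip

\noindent{\bf Theorem (Carnovale)} {\em There is an isomorphism
$$BM(k,k[G]\ltimes\wedge V,R_u)\cong BM(k,k[G],R_u)\times S^2(V^*)^G,$$
and the group $BM(k,k[G],R_u)$ is
\begin{itemize}
\item isomorphic to $Br(k)\times H^2(G,k^\cdot)$ if $u=1$;
\item an extension with kernel $Br(k)$ and quotient
$H^2_\sharp(G,k^\cdot)$ if $u$ does not split;
\item an extension with kernel $Br(k)$ and quotient $Q(k,G)$ if $u$ splits.
\end{itemize}
If $-1$ is a square in $k$, these two quotients are isomorphic to
$H^2(G,k^\cdot)$ and $H^2(G,k^\cdot)\times\Zt$, respectively.}

\medskip

The groups $H^2_\sharp(G,k^\cdot)$ and $Q(k,G)$ are recalled in Section
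\ref{sec:Q}. Since $BM$ is invariant under twists, one obtains:

\medskip

\noindent{\bf Theorem (Carnovale)} {\em If $k=\bar k$ has characteristic
zero and $(H,R)$ is a finite-dimensional triangular Hopf algebra with data
$G,u,V$, then $BM(k,H,R)$ is isomorphic to
$H^2(G,k^\cdot)\times\Zt\times S^2(V^*)^G$ if $u$ splits, and to
$H^2(G,k^\cdot)\times S^2(V^*)^G$ otherwise.}

\medskip

The proof in \cite{Car} relies on Wall's structure theory and on
\cite{CC}, and it involves the normalization and the construction of
Hopf $2$-cocycles on $k[G]\ltimes\wedge V$. A second explanation of the
product decomposition was given by Cuadra and Femi\'c (\cite{CF}), who
extended Beattie's sequence \cite{beattie} to braided categories and
interpreted the second factor as a group of Galois objects. More recent
papers such as \cite{DN} and \cite{Et} quote the computation from
\cite{Car}.

Our purpose is to prove both theorems directly. We implement the action
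on an Azumaya algebra $A$ by conjugations and commutators {\em with
signs}. Every $g\in G$ is then implemented by a homogeneous unit $f_g$,
unique up to a scalar, whether or not $A$ is central simple as an
ungraded algebra. Every $v\in V$ is implemented by an odd element $x_v$,
and this element is unique, so there is nothing to normalize. The degrees
of the $f_g$, their cocycle, and the squares $x_v^2$ give an exact
sequence
$$1\longrightarrow Br(k)\longrightarrow BM(k,k[G]\ltimes\wedge V,R_u)
\longrightarrow Q(G,u)\times S^2(V^*)^G\longrightarrow1,$$
where the group $Q(G,u)$ has the same definition in all cases.

Section \ref{sec:prel} contains the definitions and two lemmas on Azumaya
superalgebras. In Section \ref{sec:Q} we introduce $Q(G,u)$ and identify
it with the groups in Carnovale's theorem. The sequence and the two
theorems are proved in Section \ref{sec:main}. Section \ref{sec:comp}
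records which ideas come from earlier work. Apart from the construction
of $BM$, the first theorem needs only textbook facts on central simple
algebras and Clifford algebras.

\section{Preliminaries}\label{sec:prel}

We assume that ${\rm char}(k)\neq2$, with one exception: any
characteristic is allowed when $u=1$ and $V=0$, in which case
$R_u=1\otimes1$ and all gradings below are trivial. No condition relating
$|G|$ to ${\rm char}(k)$ is needed. Algebras and modules are
finite-dimensional and nonzero. We write $\Zt=\{0,1\}$ additively, and we
identify $S^2(V^*)$ with the additive group of quadratic forms (or of
symmetric bilinear forms) on $V$.

In a superalgebra, $|a|\in\Zt$ is the degree of $a$, and formulas
involving degrees refer to homogeneous elements. For homogeneous $x$ and a
homogeneous unit $f$ we put
$$[x,a]=xa-(-1)^{|x||a|}ax,\qquad \Ad_f(a)=(-1)^{|f||a|}faf^{-1}.$$
The map $\Ad_f$ is a degree-preserving automorphism, and
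$\Ad_f\Ad_{f'}=\Ad_{ff'}$. An {\em odd derivation} is an odd linear map
$d$ with $d(ab)=d(a)b+(-1)^{|a|}a\,d(b)$. If $x$ is odd then $[x,-]$ is
an odd derivation, and expanding the brackets gives
\begin{equation}\label{square}
[x,[x,a]]=[x^2,a].
\end{equation}

\subsection{Modified supergroup algebras}

We write $v\mapsto{}^gv$ for the action of $g\in G$ on $V$. The algebra
$H=k[G]\ltimes\wedge V$ is generated by $k[G]$ and $V$ with relations
$gvg^{-1}={}^gv$ and $v^2=0$. Its coproduct and $R$-matrix are
$$\Delta(g)=g\otimes g,\qquad\Delta(v)=v\otimes1+u\otimes v,$$
$$R_u=\tfrac12(1\otimes1+1\otimes u+u\otimes1-u\otimes u).$$
We grade every $H$-module by the rule $u.m=(-1)^{|m|}m$. The braiding
defined by $R_u$ is then $m\otimes n\mapsto(-1)^{|m||n|}n\otimes m$.

Thus an $H$-module algebra is a superalgebra $A$ together with an action
of $G$ by automorphisms, in which $u$ acts as the parity operator $P$,
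and a linear map from $V$ to the odd derivations of $A$, such that
\begin{equation}\label{relations}
g.(v.a)={}^gv.(g.a),\qquad v.(v.a)=0.
\end{equation}
The braided product $A\sharp B$ is the space $A\otimes B$ with
$$(a\sharp b)(a'\sharp b')=(-1)^{|b||a'|}aa'\sharp bb',$$
$$g.(a\sharp b)=g.a\,\sharp\,g.b,\qquad
v.(a\sharp b)=v.a\,\sharp\,b+(-1)^{|a|}a\,\sharp\,v.b.$$
For an $H$-module $M$, the adjoint action on $F\in\End(M)$ is
\begin{equation}\label{endo}
g.F=gFg^{-1},\qquad v.F=vF-(u.F)v=[v,F].
\end{equation}

\subsection{The Brauer group $BM(k,H,R_u)$}

For a superalgebra $A$ define operators $\lambda_a(c)=ac$ and
$\rho_b(c)=(-1)^{|b||c|}cb$. They satisfy
$\rho_b\lambda_a=(-1)^{|a||b|}\lambda_a\rho_b$. An $H$-module algebra $A$
is {\em $H$-Azumaya} if the two maps $A\otimes A\to\End(A)$ given by
$$F_1(a\otimes b)=\lambda_a\rho_b,\qquad
F_2(a\otimes b)=\lambda_a\rho_bP^{|a|+|b|}$$
are bijective. Both preserve degrees, and on each homogeneous component
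they differ by composition with a power of $P$. So it suffices to ask
that $F_1$ be bijective. This is a condition on the superalgebra alone,
and we call a superalgebra satisfying it {\em Azumaya}.

Two $H$-Azumaya algebras $A$ and $B$ are equivalent if
$A\sharp\End(M)\cong B\sharp\End(N)$ for some $H$-modules $M$ and $N$.
The classes form the abelian group $BM(k,H,R_u)$ under $\sharp$
(\cite{CVZ}, \cite{VZ}).

\begin{lemma}\label{csa}
Let $A$ be a superalgebra with a unit $z$ such that $P(a)=zaz^{-1}$ for
all $a$. Then $A$ is Azumaya if and only if it is central simple as an
ungraded algebra.
\end{lemma}
\pf We have $\lambda_a\rho_b(c)=(az^{|b|})\,c\,(z^{-|b|}b)$. Since
$P(z)=z$, the element $z$ is even, so
$a\otimes b\mapsto az^{|b|}\otimes z^{-|b|}b$ is a linear automorphism of
$A\otimes A$. Hence $F_1$ is bijective exactly when the usual map
$A\otimes A^{op}\to\End(A)$ is.\epf

The next statement is the Skolem-Noether theorem with signs.

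\begin{lemma}\label{SN}
Let $A$ be an Azumaya superalgebra.
\begin{enumerate}
\item A homogeneous element $z$ with $[z,A]=0$ lies in $k$.
\item Every odd derivation of $A$ is $[x,-]$ for a unique odd element $x$.
\item Every degree-preserving automorphism of $A$ is $\Ad_f$ for a
homogeneous unit $f$, unique up to a scalar.
\end{enumerate}
\end{lemma}
\pf Fix a homogeneous basis $b_1=1,b_2,\ldots,b_n$ of $A$. As $F_1$ is
bijective, each $T\in\End(A)$ has a unique expansion
$T=\sum_i\lambda_{t_i}\rho_{b_i}$ with coefficients $t_i\in A$. If $T$ is
homogeneous, then $t_i$ is homogeneous of degree $|T|+|b_i|$.

1. The hypothesis says that $\lambda_z=\rho_z$. The first coefficient of
$\lambda_z$ is $z$, and all coefficients of $\rho_z$ are scalars.

2. An odd derivation $d=\sum_i\lambda_{t_i}\rho_{b_i}$ satisfies
$\lambda_{d(a)}=d\lambda_a-(-1)^{|a|}\lambda_ad$. Comparing first
coefficients gives $d(a)=[t_1,a]$, with $t_1$ odd. Uniqueness follows
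from 1, because scalars are even.

3. An automorphism $\alpha=\sum_i\lambda_{t_i}\rho_{b_i}$ satisfies
$\lambda_{\alpha(a)}\alpha=\alpha\lambda_a$. Let $f=t_i$ be any nonzero
coefficient, so that $|f|=|b_i|$. Comparing $i$-th coefficients gives
$\alpha(a)f=(-1)^{|f||a|}fa$. Therefore $Af=fA$ is a nonzero graded
ideal. It is stable under all $\lambda_a\rho_b$, hence under $\End(A)$,
so it equals $A$. Thus $f$ is a unit and $\alpha=\Ad_f$. If also
$\alpha=\Ad_{f'}$, then 1 applies to $z=f^{-1}f'$.\epf

\section{The group $Q(G,u)$}\label{sec:Q}

We use the same letter for a $2$-cocycle and for its class in
$H^2(G,k^\cdot)$. For $\chi,\psi\in\Hom(G,\Zt)$ let $c_{\chi,\psi}$ be the
cocycle $(g,h)\mapsto(-1)^{\chi(g)\psi(h)}$. It is biadditive in $\chi$
and $\psi$, and it differs from $c_{\psi,\chi}$ by the coboundary of
$g\mapsto(-1)^{\chi(g)\psi(g)}$. Consequently the set
$\Gamma=H^2(G,k^\cdot)\times\Hom(G,\Zt)$ is an abelian group under
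$$(\sigma,\chi)(\omega,\psi)=(\sigma\omega\,c_{\chi,\psi},\ \chi+\psi).$$

Let $k_\sigma[G]$ be the twisted group algebra, with basis $t_g$ and
product $t_gt_h=\sigma(g,h)t_{gh}$. Conjugation by $t_u$ multiplies $t_g$
by $\sigma(u,g)/\sigma(g,u)$. This scalar is multiplicative in $g$, and it
is $\pm1$ because $t_u^2\in k$. So there is
$\theta_\sigma\in\Hom(G,\Zt)$, taken to be $0$ if $u=1$, such that
\begin{equation}\label{theta}
t_ut_gt_u^{-1}=(-1)^{\theta_\sigma(g)}t_g.
\end{equation}
It depends only on the class of $\sigma$, and
$$\theta_\sigma(u)=0,\qquad
\theta_{\sigma\omega}=\theta_\sigma+\theta_\omega,\qquad
\theta_{c_{\chi,\psi}}=\chi(u)\psi+\psi(u)\chi.$$
By the last two formulas,
$(\sigma,\chi)\mapsto\theta_\sigma+(1+\chi(u))\chi$ is a group morphism
$\Gamma\to\Hom(G,\Zt)$. We define $Q(G,u)$ to be its kernel:
$$Q(G,u)=\{(\sigma,\chi)\in\Gamma\ :\ \theta_\sigma=(1+\chi(u))\chi\}.$$

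Following \cite{Car}, let $H^2_\sharp(G,k^\cdot)$ be the set
$H^2(G,k^\cdot)$ with the product
$\sigma\sharp\omega=\sigma\omega\,c_{\theta_\sigma,\theta_\omega}$. Note
that $u$ splits if and only if some $\epsilon\in\Hom(G,\Zt)$ has
$\epsilon(u)=1$. In that case we fix such an $\epsilon$, and we let
$Q(k,G)$ be the set $H^2_\sharp(G,k^\cdot)\times\Zt$ with the product
\begin{equation}\label{rule}
(\sigma,e)(\omega,e')=
\bigl((\sigma\sharp\omega)\,c_{\epsilon,\epsilon}^{\,ee'},\ e+e'\bigr).
\end{equation}

\begin{proposition}\label{Q}
\begin{enumerate}
\item The elements $(\sigma,\theta_\sigma)$ form a subgroup $Q_0$ of
$Q(G,u)$, isomorphic to $H^2_\sharp(G,k^\cdot)$. If $u$ does not split,
then $Q(G,u)=Q_0$.
\item If $u$ splits, then $Q(G,u)=Q_0\sqcup Q_0\cdot(1,\epsilon)$, and
$Q(G,u)\cong Q(k,G)$.
\item If $-1$ is a square in $k$, then $Q_0\cong H^2(G,k^\cdot)$. If
moreover $u$ splits, then $Q(G,u)\cong H^2(G,k^\cdot)\times\Zt$.
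\end{enumerate}
\end{proposition}
\pf The set $Q_0$ is the kernel of the morphism $Q(G,u)\to\Zt$,
$(\sigma,\chi)\mapsto\chi(u)$, and its product is $\sharp$. This gives 1.
If $u$ splits, then $(1,\epsilon)$ lies in $Q(G,u)\setminus Q_0$ and has
square $(c_{\epsilon,\epsilon},0)$. Hence
$(\sigma,e)\mapsto(\sigma,\theta_\sigma)(1,\epsilon)^e$ is an isomorphism
$Q(k,G)\to Q(G,u)$. This gives 2.

Suppose that $i\in k$ and $i^2=-1$. Then $c_{\chi,\chi}$ is the coboundary
of $g\mapsto i^{\chi(g)}$, so $(1,\chi)^2=1$ for every $\chi$. In
particular $Q(G,u)\cong Q_0\times\Zt$ when $u$ splits. Choose a basis
$\{\chi_j\}$ of the $\Zt$-vector space
$X=\{\chi\in\Hom(G,\Zt):\chi(u)=0\}$. The assignment
$\chi_j\mapsto(1,\chi_j)$ extends to a morphism $X\to\Gamma$,
$\chi\mapsto(\kappa_\chi,\chi)$. Each $\kappa_\chi$ is a product of
classes $c_{\chi_j,\chi_l}$, so $\theta_{\kappa_\chi}=0$. Therefore
$$\sigma\longmapsto(\sigma,0)(\kappa_{\theta_\sigma},\theta_\sigma)
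=(\sigma\kappa_{\theta_\sigma},\theta_\sigma)$$
is a morphism $H^2(G,k^\cdot)\to Q_0$, with inverse
$(\omega,\theta_\omega)\mapsto\omega\kappa_{\theta_\omega}^{-1}$.\epf

\begin{remark}{\rm In \cite{Car} the rule (\ref{rule}) is written in
coordinates. Let $K={\rm Ker}(\epsilon)$, so that $G=U\times K$. A twisted
group algebra of $G$ is determined by its restriction to $K$, by the signs
in (\ref{theta}), and by $t_u^2$. So the classes in $H^2(G,k^\cdot)$
correspond to the triples
$(\tau,\chi,s)\in H^2(K,k^\cdot)\times\Hom(K,\Zt)\times
k^\cdot/(k^\cdot)^2$ through
$$\sigma(g,h)=\tau(g,h)\,c_{\chi,\epsilon}(g,h)\,
s^{\epsilon(g)\epsilon(h)},$$
where $\tau$ and $\chi$ are inflated to $G$. Here $\theta_\sigma=\chi$,
and $c_{\epsilon,\epsilon}$ corresponds to $(1,0,-1)$. Thus (\ref{rule})
becomes
$$(\tau,\chi,s,e)(\tau',\chi',s',e')=
(\tau\tau'c_{\chi,\chi'},\ \chi+\chi',\ (-1)^{ee'}ss',\ e+e'),$$
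which is the rule of \cite[Theorem 2.10]{Car}.}
\end{remark}

\section{The computation of $BM(k,k[G]\ltimes\wedge V,R_u)$}
\label{sec:main}

\subsection{The invariants}

Let $A$ be an $H$-Azumaya algebra. By Lemma \ref{SN} there are homogeneous
units $f_g$ and odd elements $x_v$ such that
$$g.a=\Ad_{f_g}(a),\qquad v.a=[x_v,a]
\qquad(g\in G,\ v\in V,\ a\in A).$$
Since each $f_g$ is unique up to a scalar,
$f_gf_h=\sigma(g,h)f_{gh}$ for a $2$-cocycle $\sigma$ whose class depends
only on $A$, and $\chi(g)=|f_g|$ is a morphism $G\to\Zt$ depending only on
$A$. Computing the action of $u$ on $f_g$ in two ways, we find
$$(-1)^{\chi(g)}f_g=u.f_g=\Ad_{f_u}(f_g)
=(-1)^{\chi(u)\chi(g)+\theta_\sigma(g)}f_g.$$
Hence $(\sigma,\chi)\in Q(G,u)$.

Since $x_v$ is unique, it is linear in $v$. By (\ref{relations}) we have
$[g.x_v,\,g.a]=g.(v.a)={}^gv.(g.a)$, so uniqueness also gives
\begin{equation}\label{equiv}
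g.x_v=x_{{}^gv}.
\end{equation}
By (\ref{square}) and (\ref{relations}) we have $[x_v^2,a]=v.(v.a)=0$, so
$q(v)=x_v^2$ is a scalar by Lemma \ref{SN}. Thus $q$ is a quadratic form
on $V$, and it is $G$-invariant by (\ref{equiv}). We put
$$\Phi(A)=(\sigma,\chi;q)\in Q(G,u)\times S^2(V^*)^G.$$

\begin{lemma}\label{morphism}
The assignment $\Phi$ induces a group morphism on $BM(k,H,R_u)$.
\end{lemma}
\pf Let $A'$ be another $H$-Azumaya algebra, and mark its data with
primes. In $A\sharp A'$ we have $[A\sharp1,1\sharp A']=0$. It follows that
the actions of $g$ and $v$ on $A\sharp A'$ are implemented by
$f_g\sharp f'_g=(f_g\sharp1)(1\sharp f'_g)$ and by
$x_v\sharp1+1\sharp x'_v$. The first element has degree
$\chi(g)+\chi'(g)$, and
$$(f_g\sharp f'_g)(f_h\sharp f'_h)
=(\sigma\sigma'c_{\chi',\chi})(g,h)\,f_{gh}\sharp f'_{gh},$$
$$(x_v\sharp1+1\sharp x'_v)^2=q(v)+q'(v).$$
Hence $\Phi(A\sharp A')=\Phi(A)\Phi(A')$. For $A=\End(M)$, formula
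(\ref{endo}) allows us to take $f_g=g$ and $x_v=v$, so $\Phi(\End(M))$ is
trivial.\epf

\subsection{The exact sequence}

A central simple algebra $B$ with trivial $H$-action is $H$-Azumaya by
Lemma \ref{csa}, and $A\sharp B=A\otimes B$ for every $A$. This defines a
morphism $Br(k)\to BM(k,H,R_u)$. It is injective, because an isomorphism
$B\otimes\End(M)\cong\End(N)$ shows that $B$ is trivial in $Br(k)$.

\begin{lemma}\label{kernel}
The kernel of $\Phi$ is $Br(k)$.
\end{lemma}
\pf For a trivial action we have $f_g=1$ and $x_v=0$, so $Br(k)$ lies in
the kernel. Conversely, let $\Phi(A)$ be trivial. Then the $f_g$ are even,
and we can rescale them so that $f_gf_h=f_{gh}$. We also have $x_v^2=0$
and, by (\ref{equiv}), $f_gx_vf_g^{-1}=x_{{}^gv}$. So $g\mapsto f_g$,
$v\mapsto x_v$ is an algebra morphism $H\to A$. Let $M$ be the space $A$,
with $H$ acting by left multiplication through this morphism.

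By Lemma \ref{csa} with $z=f_u$, the algebra $A$ is central simple. Let
$B$ be the ordinary opposite algebra $A^{op}$ with trivial $H$-action.
Then
$$A\sharp B=A\otimes A^{op}\longrightarrow\End(M),\qquad
a\otimes b\longmapsto(c\mapsto acb)$$
is an algebra isomorphism. It is $H$-linear: by (\ref{endo}), $H$ acts on
the left multiplications as it does on $A$, and trivially on the right
multiplications. Hence $[A]=[B]^{-1}\in Br(k)$.\epf

\begin{lemma}\label{onto}
The morphism $\Phi$ is surjective.
\end{lemma}
\pf By Proposition \ref{Q} it is enough to realize the following three
kinds of elements.

{\em The elements $(1,0;q)$.} Let $C$ be the Clifford algebra of $(V,q)$,
generated by $V$ with relations $v^2=q(v)$. Since $q$ is invariant, $G$
acts on $C$ by automorphisms. Let $f_g\in A=\End(C)$ be the action of $g$,
and let $x_v\in A$ be left multiplication by $v$. Grade $A$ by conjugation
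by $f_u$; it is Azumaya by Lemma \ref{csa}. The $f_g$ are even. We have
$f_gx_vf_g^{-1}=x_{{}^gv}$, so the $x_v$ are odd, and $x_v^2=q(v)$. By
these relations and (\ref{square}), the formulas $g.a=\Ad_{f_g}(a)$ and
$v.a=[x_v,a]$ satisfy (\ref{relations}). Thus $A$ is $H$-Azumaya and
$\Phi(A)=(1,0;q)$.

{\em The elements $(\sigma,\theta_\sigma;0)$.} Let
$f_g\in A=\End(k_\sigma[G])$ be left multiplication by $t_g$. As $f_u^2$
is a scalar, conjugation by $f_u$ defines a grading, for which $A$ is
Azumaya by Lemma \ref{csa}. By (\ref{theta}), $f_g$ has degree
$\theta_\sigma(g)$. In particular $f_u$ is even and $\Ad_{f_u}=P$. Letting
$g$ act as $\Ad_{f_g}$ and $V$ act as zero, we obtain
$\Phi(A)=(\sigma,\theta_\sigma;0)$.

{\em The element $(1,\epsilon;0)$, when $u$ splits.} Let $A=k\oplus ky$
with $y$ odd and $y^2=1$. In the basis $1,y$, the operators
$\lambda_y$, $\rho_y$ and $\lambda_y\rho_y$ have matrices
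$$\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$
Together with the identity they form a basis of $\End(A)$, so $A$ is
Azumaya. We have $\Ad_y=P$. Letting $g$ act as $\Ad_{f_g}$ with
$f_g=y^{\epsilon(g)}$, and $V$ act as zero, we obtain
$\Phi(A)=(1,\epsilon;0)$.\epf

Lemmas \ref{morphism}, \ref{kernel} and \ref{onto} prove the following.

\begin{theorem}\label{sequence}
For $H=k[G]\ltimes\wedge V$ there is an exact sequence of abelian groups
$$1\longrightarrow Br(k)\longrightarrow BM(k,H,R_u)
\stackrel{\Phi}{\longrightarrow}Q(G,u)\times S^2(V^*)^G
\longrightarrow1.$$
\end{theorem}

We now deduce the first theorem of the Introduction
(\cite[Theorems 2.9, 2.10 and 3.5]{Car}).

\begin{theorem}\label{main}
Restriction of the action to $k[G]$ and the invariant $q$ define an
isomorphism
$$BM(k,k[G]\ltimes\wedge V,R_u)\cong BM(k,k[G],R_u)\times S^2(V^*)^G.$$
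The quotient $BM(k,k[G],R_u)/Br(k)$ is isomorphic to $Q(k,G)$ if $u$
splits, and to $H^2_\sharp(G,k^\cdot)$ otherwise. If $-1$ is a square in
$k$, it is isomorphic to $H^2(G,k^\cdot)\times\Zt$ and to
$H^2(G,k^\cdot)$, respectively. If $u=1$, then
$BM(k,k[G],R_u)\cong Br(k)\times H^2(G,k^\cdot)$.
\end{theorem}
\pf Restriction is a well-defined morphism because the Azumaya condition
involves only the grading. Apply Theorem \ref{sequence} to $H$ and to
$k[G]$. Both sides of the claimed isomorphism are then extensions with
kernel $Br(k)$ and quotient $Q(G,u)\times S^2(V^*)^G$. The given map
induces the identity on the kernel and on the quotient, so it is
bijective. The descriptions of $BM(k,k[G],R_u)/Br(k)\cong Q(G,u)$ are
those of Proposition \ref{Q}. If $u=1$, every $\theta_\sigma$ vanishes, so
$Q(G,u)=H^2(G,k^\cdot)$. All Azumaya algebras are then even and central
simple, and forgetting the action is a retraction onto $Br(k)$.\epf

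To pass to arbitrary triangular Hopf algebras we use, as \cite{Car} does,
the published results that attach the data $G,u,V$ to them. Let
$k=\bar k$ and let $(H,R)$ be a finite-dimensional triangular Hopf algebra.
\begin{enumerate}
\item[(a)] If ${\rm char}(k)=0$, then $(H,R)$ is a Drinfeld twist of some
$(k[G]\ltimes\wedge V,R_u)$ (\cite[Theorem 5.1.1]{AEG},
\cite[Theorem 4.3]{EG03}).
\item[(b)] If $H$ is semisimple and cosemisimple, with $\dim H\neq0$ in
$k$, the same holds with $V=0$ (\cite{EG00}).
\end{enumerate}
A twist does not change the braided category of modules up to equivalence,
so it does not change $BM$ (\cite{VZ}, \cite{Car01}). As $Br(k)=1$ and
$-1$ is a square in $k$, Theorem \ref{main} yields
\cite[Theorems 2.12 and 3.6]{Car}:

\begin{theorem}\label{triangular}
Let $(H,R)$ be as in {\rm(a)} or {\rm(b)}, with data $G,u,V$. Then
$$BM(k,H,R)\cong\begin{cases}
H^2(G,k^\cdot)\times\Zt\times S^2(V^*)^G&\text{if $u$ splits,}\\
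H^2(G,k^\cdot)\times S^2(V^*)^G&\text{otherwise.}
\end{cases}$$
\end{theorem}

\subsection{The multiplication rules}

Theorem \ref{sequence} also reduces the group law of $BM$ to that of the
Brauer-Wall group $BW(k)=BM(k,k[U],R_u)$, where $u\neq1$. Both $BW(k)$ and
$Q(G,u)$ map to $Q(U,u)$, the first by $\Phi$ and the second by
restriction.

\begin{corollary}
If $u\neq1$, restriction to $U$ and $\Phi$ identify $BM(k,k[G],R_u)$ with
the fibre product $BW(k)\times_{Q(U,u)}Q(G,u)$.
\end{corollary}
\pf The invariants $\sigma$ and $\chi$ commute with restriction, so we
have a morphism into the fibre product. By Theorem \ref{sequence} for $G$
and for $U$, it is a morphism between extensions with kernel $Br(k)$ and
quotient $Q(G,u)$. It is the identity on both.\epf

\section{Comparison with earlier work}\label{sec:comp}

Several ingredients above are not new. The graded Skolem-Noether theorem
is well known (see for instance \cite{EV}), and our proof of Lemma
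\ref{SN} adds signs to a standard ungraded argument (see \cite{bresar}).
The product on $\Gamma$ is the familiar one from the theory of graded and
equivariant Brauer groups (\cite{DK}, \cite{FW}). The cocycle $\sigma$ and
the algebra $\End(k_\sigma[G])$ come from \cite{long}. They are used in
\cite[Section 2]{Car}, as are the algebra $k\oplus ky$ and the device of
multiplying by $A^{op}$ with trivial action, which we applied to all of
$H$ in Lemma \ref{kernel}. For $G=\Zt$ and $A$ central simple, the $x_v$
are up to sign the normalized elements satisfying Clifford relations in
\cite[Section 3]{CC}, which builds on \cite{VZ2}. Realizing an invariant
on the endomorphisms of a Clifford-type algebra is also an idea from those
papers.

The simplification comes from two choices. The first is to conjugate with
signs and keep the degree $\chi$ as an invariant. Ordinary conjugation
implements the action only on central simple algebras. For this reason
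\cite{Car} first determines the image in $BW(k)$, uses Wall's theory to
find suitable representatives, and treats the split and non-split cases
in separate theorems. Here one definition of $\Phi$ and one kernel
argument cover both cases.

The second is to implement only the generators of $H$. A convolution
invertible map on all of $H$ involves many choices, and it produces a Hopf
cocycle that must be normalized degree by degree
(\cite[Lemmas 3.1--3.3]{Car}). The $x_v$ involve no choice. Their
linearity and equivariance are automatic, and the only remaining relation
of $H$ is $v^2=0$, whose failure is the form $q$. Thus lazy cocycles, the
computation for $G=\Zt$, and the braided Hopf-Galois theory of \cite{CF}
are not needed.

\end{document}
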